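\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\sB}{\mathcal B}
\newcommand{\sC}{\mathcal C}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sO}{\mathcal O}
\newcommand{\sU}{\mathcal U}
\newcommand{\sX}{\mathcal X}
\newcommand{\sY}{\mathcal Y}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\C}{\mathbb C}
\newcommand{\fm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\geo}{\mathrm{geo}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}

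\begin{document}

\title[A short proof of Riemann-Roch for quotient stacks]
{A short proof of the Atiyah-Segal and Riemann-Roch theorems for
Deligne-Mumford quotient stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krishna and Sreedhar identified the higher $K$-theory of coherent sheaves on a
separated complex quotient stack with the higher Chow groups of its inertia
stack, compatibly with all proper maps. We give a short proof of this theorem
and of the Atiyah-Segal isomorphism behind it. Covariance follows from the
projection formula and an adjunction. Bijectivity is reduced, by Noetherian
induction, to the formula for an induced character of a finite group.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

For a quasi-projective scheme, the Riemann-Roch transformation turns the
rational $K$-theory of coherent sheaves into Chow groups, and it commutes with
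proper push-forward. Singular schemes were treated by Baum, Fulton and
MacPherson \cite{BFM}, and the higher $K$-groups by Gillet \cite{Gi1} and Bloch
\cite{Bl1}.

Two new features appear for a Deligne-Mumford stack $\sX$, and both can be seen
on the classifying stack $\sB H$ of a finite group. First, the $K$-theory of
$\sB H$ has one dimension for each conjugacy class of $H$, whereas its rational
Chow groups are those of a point. One therefore uses the Chow groups of the
inertia stack $I_\sX$. Second, proper maps such as $\sB H\to\Spec\C$ need not
be representable, so they are not covered by an equivariant theory for one
fixed group.

Krishna and Sreedhar \cite{KS} proved a Riemann-Roch theorem that allows
singular stacks, higher $K$-groups and non-representable maps at the same time.
They work with presentations of the stacks, and use non-abelian localization
\cite{EG3}, the equivariant Riemann-Roch theorem \cite{EG2,Kr}, and a series of
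comparisons between the $K$-theories of different groups. The aim of this note
is to prove their theorem without these tools.

\subsection{Main results}
We write $G_i(\sX)$ for the $K$-groups of coherent sheaves on $\sX$, and
$f^I\colon I_\sX\to I_\sY$ for the map induced by $f\colon\sX\to\sY$.
All $K$-groups and Chow groups have complex coefficients. The first theorem
below is \cite[Theorems~1.1 and 1.2]{KS}.

\begin{thm}\label{thm:RR}
Let $\sX$ and $\sY$ be separated quotient stacks of finite type over $\C$, and
let $i\ge0$. If $i>0$, assume that their coarse moduli spaces are
quasi-projective. There are isomorphisms $\tau_\sX$ and $\tau_\sY$, each
depending only on its stack, such that the square
\[
\begin{CD}
G_i(\sX) @>{\tau_\sX}>> \CH_*(I_\sX,i)\\
@V{f_*}VV @VV{f^I_*}V\\
G_i(\sY) @>{\tau_\sY}>> \CH_*(I_\sY,i)
\end{CD}
\]
commutes for every proper morphism $f\colon\sX\to\sY$.
\end{thm}

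The second is the Atiyah-Segal isomorphism \cite[Theorem~1.3]{KS}. Let
$\fm_\sX$ be the ideal of classes of rank zero in the Grothendieck ring
$K_0(\sX)$ of vector bundles. To localize at $\fm_\sX$ is to invert the classes
whose rank vanishes nowhere.

\begin{thm}\label{thm:AS}
Let $\sX$ and $\sY$ be separated quotient stacks of finite type over $\C$, and
let $i\ge0$. There are isomorphisms $\vartheta_\sX$ and $\vartheta_\sY$, each
depending only on its stack, such that the square
\[
\begin{CD}
G_i(\sX) @>{\vartheta_\sX}>> G_i(I_\sX)_{\fm_{I_\sX}}\\
@V{f_*}VV @VV{f^I_*}V\\
G_i(\sY) @>{\vartheta_\sY}>> G_i(I_\sY)_{\fm_{I_\sY}}
\end{CD}
\]
commutes for every proper morphism $f\colon\sX\to\sY$.
\end{thm}

As in \cite{KS}, the existence of the right vertical arrow is part of the
assertion. The localizations are canonically direct summands of $G_i(I_\sX)$
and $G_i(I_\sY)$, and $f^I_*$ maps the first summand into the second.

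Let us say what we take from earlier work. The decomposition of equivariant
$K$-theory along fixed loci is due to Vistoli \cite{Vi} for finite groups, and
to Vezzosi and Vistoli \cite{VV} for actions with finite stabilizers on regular
spaces. The latter paper studies the localization at the augmentation ideal
under the name of geometric $K$-theory. Twisting by eigenvalues is used by
To\"en \cite{To1} and by Edidin and Graham \cite{EG3}, and the map
$\vartheta_\sX$ is that of \cite{KS}, written without a presentation. The
theses of Schadeck \cite{Sch} and Sala \cite{Sa} develop the Vezzosi-Vistoli
decomposition for tame stacks, using the cyclotomic inertia stack. We have not
compared our argument with theirs in detail. We claim no novelty for working on
the stack itself, or for obtaining a Riemann-Roch map by inverting a
push-forward from an inertia stack.

The closest work in method is To\"en's. Our reduction to trivial gerbes by
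localization and transfer comes from \cite[\S3.2]{To1}, where the rational
\'etale $G$-theory of a stack is also identified with that of its coarse space.
In \cite[Theorems~2.4 and 2.5]{To2}, To\"en gives an isomorphism of the above
kind for all separated Deligne-Mumford stacks. Covariance is stated there when
$f$ is representable, when $\sX$ is regular, or when $i=0$. His construction
uses descent for presheaves of spectra and simplicial envelopes by trivial
gerbes. Our contribution is to show that, for quotient stacks, one polynomial
in a faithful vector bundle allows the induction to be run directly on homotopy
groups. Neither this descent theory nor the equivariant theory is then needed.

\subsection{Outline of the proofs}
Let $G_*^\geo(\sX)\subset G_*(\sX)$ consist of the elements killed by a power
of $\fm_\sX$. We study the two maps
\begin{equation}\label{eq:roof}
G_*(\sX)\xleftarrow{\ \pi_*\circ\, t\ }G_*^\geo(I_\sX)
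\xrightarrow{\ p_*\ }G_*((I_\sX)_c).
\end{equation}
Here $\pi\colon I_\sX\to\sX$ is the projection, $p$ is the map to the coarse
space, and $t$ multiplies by $\zeta^{-1}$ on sheaves on which the tautological
automorphism acts by $\zeta$. The diagram is covariant for all proper maps for
formal reasons, so $f$ never has to be factored. Both arrows are linear
combinations of maps induced by exact functors. Hence their bijectivity reduces
to the case $\sX=S\times\sB H$, provided that $G_*^\geo$ has localization
sequences. The faithful vector bundle supplies these.

The induction principle is proved in \S\ref{sec:stacks}. We study $G_*^\geo$
in \S\ref{sec:loc} and $t$ in \S\ref{sec:twist}. In \S\ref{sec:AS} we show that
the arrows in \eqref{eq:roof} are isomorphisms and deduce
Theorem~\ref{thm:AS}. In \S\ref{sec:RR} we obtain Theorem~\ref{thm:RR} by
applying the ordinary Riemann-Roch theorem to $(I_\sX)_c$. No result of
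\cite{KS} is used.

\section{Quotient stacks and trivial gerbes}\label{sec:stacks}

This section fixes the notation and lists the foundational facts that we need.
It ends with the induction principle.

\subsection{Assumptions and notations}
A \emph{stack} is a separated Deligne-Mumford stack of finite type over $\C$,
not necessarily reduced. Schemes and algebraic spaces are also separated and of
finite type over $\C$. A \emph{quotient stack} is a stack of the form $[X/L]$,
where $L$ is a linear algebraic group acting on an algebraic space $X$. (Over
$\C$, a separated quotient of this form is automatically Deligne-Mumford.) A
stack that is representable over a quotient stack is again a quotient stack.

A faithful representation of $L$ gives a vector bundle $V$ of constant rank on
$\sX=[X/L]$ such that $\Aut(x)$ acts faithfully on the fiber $V_x$ for all
$x\in\sX(\C)$. We call such a bundle \emph{faithful}. This is our only use of a
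presentation.

\subsection{Coarse spaces and inertia stacks}
The following is the Keel-Mori theorem \cite{KM}, with the complements in
\cite[\S2.2 and Lemma~2.3.4]{AV}.

\begin{thm}\label{thm:KM}
A stack $\sX$ has a coarse moduli space $p\colon\sX\to\sX_c$. The map $p$ is
proper and bijective on geometric points, and its formation commutes with flat
base change on $\sX_c$. The functor $p_*$ is exact on quasi-coherent sheaves
and preserves coherence. The space $\sX_c$ has an \'etale cover by schemes
$W/\Gamma$, with $\Gamma$ a finite group acting on an affine scheme $W$, such
that $\sX\times_{\sX_c}W/\Gamma\simeq[W/\Gamma]$.
\end{thm}

The local description has two consequences. There is an integer $N\ge1$ such
that $g^N=1$ for every automorphism $g$ of an object of $\sX$. Also, if
$\sZ\subset\sX$ is a closed substack with complement $\sU$, then $\sZ_c$ is a
closed subspace of $\sX_c$ with complement $\sU_c$, because taking
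$\Gamma$-invariants preserves surjections of $\C$-algebras.

The objects of $I_\sX$ are the pairs $(x,g)$ with $g\in\Aut(x)$, and
$f^I(x,g)=(f(x),f(g))$. The projection $\pi\colon I_\sX\to\sX$ is a base change
of the diagonal, so it is representable and finite. Thus $I_\sX$ is a quotient
stack if $\sX$ is. If $f\colon\sX\to\sY$ is proper, then so is $f^I$, since
$\pi f^I=f\pi$ and $\pi$ is finite. The induced map $f_c\colon\sX_c\to\sY_c$ is
proper too, since $f_cp=pf$ and $p$ is proper and surjective.

\begin{defn}\label{def:cover}
A \emph{standard cover} of degree $d\ge1$ is a projection
$q\colon\sX'=\sX\times_{\sX_c}M'\to\sX$, where $u\colon M'\to\sX_c$ is finite
\'etale and $u_*\sO_{M'}$ is free of rank $d$.
\end{defn}

In this situation $\sX'_c=M'$. A standard cover or an immersion $\sX'\to\sX$
induces isomorphisms of automorphism groups, so in both cases
\begin{equation}\label{eq:inertia}
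I_{\sX'}=I_\sX\times_\sX\sX'.
\end{equation}

\subsection{$K$-theory of coherent sheaves}\label{sec:K}
Put $G_*(\sX)=\bigoplus_{i\ge0}G_i(\sX)$. It is a $K_0(\sX)$-module, and is
contravariant for flat maps. We use the following standard properties.

\smallskip
\noindent(K1) \emph{Push-forward.}
Let $f\colon\sX\to\sY$ be proper. Then $Rf_*$ preserves complexes of
$\sO$-modules with bounded coherent cohomology. (Coherence is
\cite[Theorem~1.2]{Ol}. Boundedness holds because, by Theorem~\ref{thm:KM},
quasi-coherent cohomology can be computed on the coarse space.) The $K$-theory
of such complexes is $G_*$, and $f_*\colon G_*(\sX)\to G_*(\sY)$ is by
definition the map induced by $Rf_*$. It is functorial, and
$f_*(f^*a\cdot\alpha)=a\cdot f_*\alpha$ for $a\in K_0(\sY)$. See
\cite[\S\S3.16--3.17]{TT} and \cite[\S3]{To1}. For a finite map or a coarse
space map, it is induced by the exact functor $f_*$ on coherent sheaves.

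\smallskip
\noindent(K2) \emph{Localization.}
For a closed substack $\iota\colon\sZ\to\sX$ with open complement
$j\colon\sU\to\sX$, Quillen's localization and d\'evissage theorems
\cite[\S5]{Qu} give an exact sequence
\[
\cdots\to G_{i+1}(\sU)\to G_i(\sZ)\xrightarrow{\iota_*}G_i(\sX)
\xrightarrow{j^*}G_i(\sU)\to\cdots\to G_0(\sU)\to0;
\]
see also \cite[\S3.1]{To1}. It is natural for triples of exact functors that
commute, up to natural isomorphism, with $\iota_*$ and $j^*$. In particular it
is $K_0(\sX)$-linear.

\smallskip
\noindent(K3) \emph{Transfer.}
Let $v$ be any base change of the map $u$ in Definition~\ref{def:cover}, for
example $q$, $q_c$ or $q^I$. Then $v_*v^*\sF\simeq\sF^{\oplus d}$ naturally in
$\sF$, so $v_*v^*=d$ on $G_*$.

\smallskip
\noindent(K4) \emph{Trivial gerbes.}
Let $S$ be a scheme and $H$ a finite group. Identify the complexified
representation ring $R(H)$ with the ring of class functions on $H$. The
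decomposition of a sheaf into isotypic components gives
\[
G_*(S\times\sB H)=G_*(S)\otimes R(H),\qquad
K_0(S\times\sB H)=K_0(S)\otimes R(H),
\]
compatibly with products. Push-forward to $S$ takes invariants, so it sends
$\alpha\otimes\varphi$ to $|H|^{-1}\sum_{h\in H}\varphi(h)\,\alpha$. For a
subgroup $H'\subset H$, push-forward from $S\times\sB H'$ to $S\times\sB H$ is
$\id\otimes\Ind_{H'}^H$. We write $\one_A$ for the characteristic function of
a set $A$.

\subsection{The induction principle}

\begin{prop}\label{prop:induction}
Let $\sC$ be a class of quotient stacks, closed under isomorphism, with the
following properties.
\begin{enumerate}
\item It contains $S\times\sB H$ for every affine scheme $S$, possibly empty,
and every finite group $H$.
\item It contains a quotient stack $\sX$ whenever it contains a closed substack
of $\sX$ and its open complement.
\item It contains a quotient stack $\sX$ whenever it contains a standard cover
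of $\sX$.
\end{enumerate}
Then $\sC$ contains every quotient stack.
\end{prop}

\begin{proof}
Let $\sX$ be a non-empty quotient stack. By Noetherian induction, we may assume
that all its closed substacks other than $\sX$ lie in $\sC$. If $\sX$ is not
reduced, we apply (2) to $\sX_{\rm red}$. So assume that $\sX$ is reduced. It
suffices to find a non-empty open substack having a standard cover
$S\times\sB H$ with $S$ affine.

Choose a non-empty chart $W/\Gamma\to\sX_c$ as in Theorem~\ref{thm:KM}. The
scheme $W$ is \'etale over $\sX$, hence reduced. Let $W_0$ be an irreducible
component of $W$, let $D\subset\Gamma$ be its stabilizer, and let $H$ be the
kernel of the action of $D$ on $W_0$. Remove from $W_0$ the other components
of $W$ and the fixed loci of the elements of $D\setminus H$. This leaves a
non-empty $D$-stable open subscheme $W_1\subset W$, on which $H$ acts trivially
and $D/H$ acts freely.

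Since $\gamma W_1\cap W_1=\emptyset$ for $\gamma\notin D$, the quotient $W_1/D$
is open in $W/\Gamma$, with preimage $[W_1/D]$ in $[W/\Gamma]$. The map
$W_1\to W_1/D$ is a $D/H$-torsor. Hence the composite $u\colon W_1\to\sX_c$ is
\'etale, and
\[
\sX\times_{\sX_c}W_1\simeq[W_1/D]\times_{W_1/D}W_1
\simeq[(D/H)/D]\times W_1\simeq\sB H\times W_1
\]
over $W_1$. An algebraic space has a dense open subscheme, and a separated
quasi-finite map is finite over a dense open subset of its target. So the image
of $u$ contains a non-empty affine open $M$ over which $u$ is finite and
$u_*\sO_{W_1}$ is free. Then $S=u^{-1}(M)$ is affine, and
$S\times\sB H\to p^{-1}(M)$ is a standard cover.
\end{proof}

\section{Localization at the augmentation ideal}\label{sec:loc}

In this section $\sX$ is a quotient stack. We show that
$G_*(\sX)_{\fm_\sX}$ is a direct summand of $G_*(\sX)$, cut out by a single
element of $K_0(\sX)$.

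\subsection{Characters of vector bundles}
For $a\in K_0(\sX)$, $x\in\sX(\C)$ and $g\in\Aut(x)$, let $\chi_a(x,g)$ be the
trace of $g$ on the fiber of $a$ at $x$. The map $a\mapsto\chi_a$ is a
homomorphism of $\C$-algebras, and $\chi_{f^*a}(x,g)=\chi_a(f(x),f(g))$ for
every morphism $f$. Hence the ideals
\[
\fm_\sX=\{a\mid\chi_a(x,1)=0\text{ for all }x\}
\quad\text{and}\quad
J_\sX=\{a\mid\chi_a=0\}
\]
are preserved by all pull-backs. The next lemma is an algebraic counterpart of
a nilpotence property in topological equivariant $K$-theory \cite[\S5]{Se};
compare also \cite[\S5]{EG2}.

\begin{lem}\label{lem:nil}
We have $J_\sX^n\,G_*(\sX)=0$ for $n\gg0$.
\end{lem}

\begin{proof}
We check the three conditions of Proposition~\ref{prop:induction}. If
$\sX=S\times\sB H$ with $S$ affine, then $J_\sX=\fm_S\otimes R(H)$ by (K4) and
the linear independence of irreducible characters. The ideal $\fm_S$ is
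nilpotent, as it is for every Noetherian affine scheme of finite dimension
\cite[Chapter~V, Corollary~3.10]{FL}. This gives (1). If the exponents $m$ and
$n$ work for a closed substack and its complement, then $m+n$ works for $\sX$
by (K2). This gives (2). For a standard cover $q$, the map $q^*$ is injective
by (K3), and $q^*(a\alpha)=q^*a\cdot q^*\alpha$. This gives (3).
\end{proof}

Call $\delta\in K_0(\sX)$ a \emph{delta class} if $\chi_\delta(x,g)$ is $1$
when $g=1$ and $0$ otherwise. A representable morphism is injective on
automorphism groups, so it pulls delta classes back to delta classes. We
construct one by the device used in Brauer's proof of the Burnside-Brauer
theorem \cite{Br}.

\begin{lem}\label{lem:delta}
Every quotient stack has a delta class.
\end{lem}

\begin{proof}
Let $V$ be a faithful bundle of rank $r$, and let $N$ be such that $g^N=1$ for
all automorphisms $g$. The values of $\chi_V$ lie in the finite set $\Lambda$
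of sums of $r$ roots of unity of order dividing $N$. Such a sum equals $r$ only
if every term is $1$. As $V$ is faithful, $\chi_V(x,g)=r$ if and only if $g=1$.
We can therefore take
\[
\delta=\prod_{\lambda\in\Lambda\setminus\{r\}}\frac{[V]-\lambda}{r-\lambda}.
\qedhere
\]
\end{proof}

\subsection{The geometric part}

\begin{defn}
The \emph{geometric part} of $G_*(\sX)$ is the graded submodule
\[
G_*^\geo(\sX)=\{\alpha\in G_*(\sX)\mid\fm_\sX^k\,\alpha=0
\text{ for some }k\}.
\]
\end{defn}

\begin{prop}\label{prop:geo}
Let $\delta$ be a delta class on $\sX$.
\begin{enumerate}
\item For $n\gg0$, we have $G_*^\geo(\sX)=\delta^nG_*(\sX)$ and
$G_*(\sX)=G_*^\geo(\sX)\oplus\Ker(\delta^n)$.
\item The natural map $G_*^\geo(\sX)\to G_*(\sX)_{\fm_\sX}$ is an isomorphism.
\item Every proper push-forward, and every flat representable pull-back,
between quotient stacks preserves geometric parts.
\item The sequence \textup{(K2)} restricts to an exact sequence of geometric
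parts.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Take $n$ as in Lemma~\ref{lem:nil}. Looking at characters, we see that
\[
\delta\,\fm_\sX\subset J_\sX\quad\text{and}\quad1-\delta\in\fm_\sX .
\]
So $\delta^n(1-\delta)^n$ kills $G_*(\sX)$. The two factors are coprime
polynomials in $\delta$. Hence
$G_*(\sX)=\delta^nG_*(\sX)\oplus\Ker(\delta^n)$. The first summand is killed by
$\fm_\sX^n$. On the second, the element $1-\delta$ of $\fm_\sX$ acts
invertibly. Thus the first summand is $G_*^\geo(\sX)$.

(2) Since $\delta$ has rank one, localization kills $\Ker(\delta^n)$. Suppose
that the rank of $s\in K_0(\sX)$ vanishes nowhere. This rank is a locally
constant function, and so defines a unit of $K_0(\sX)$. It differs from $s$ by
an element of $\fm_\sX$, which acts nilpotently on $G_*^\geo(\sX)$. So $s$
already acts invertibly on $G_*^\geo(\sX)$.

(3) If $f\colon\sX\to\sY$ is proper, the projection formula gives
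$\fm_\sY^k\,f_*\alpha\subset f_*(\fm_\sX^k\,\alpha)$. If $q\colon\sX'\to\sX$ is
flat and representable, then $q^*\delta$ is a delta class and
$q^*(\delta^n\alpha)=(q^*\delta)^nq^*\alpha$, so (1) applies.

(4) The class $\delta$ restricts to delta classes on $\sZ$ and $\sU$, and it
commutes with all maps in the sequence. By (1), the sequence is the direct sum
of its geometric part and the kernel of $\delta^n$, for $n\gg0$. A direct
summand of an exact sequence is exact.
\end{proof}

By (2) and (3), a proper map $f\colon\sX\to\sY$ of quotient stacks has a
functorial push-forward
\begin{equation}\label{eq:push}
f_*\colon G_*(\sX)_{\fm_\sX}\simeq G_*^\geo(\sX)\longrightarrow
G_*^\geo(\sY)\simeq G_*(\sY)_{\fm_\sY}.
\end{equation}
Applied to $f^I$, this is the right vertical arrow in Theorem~\ref{thm:AS}.

\begin{remk}
The proof of (1) shows that $\fm_\sX^kG_*(\sX)=\Ker(\delta^n)$ for $k\ge n$.
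So $G_*^\geo(\sX)$ is also the $\fm_\sX$-adic completion of $G_*(\sX)$, and
\eqref{eq:push} gives the push-forward on completions of \cite[\S6]{KS}.
\end{remk}

\section{Twisting on the inertia stack}\label{sec:twist}

We now define the operator $t$ in \eqref{eq:roof}, and show that it commutes
with $f^I_*$ whether or not $f$ is representable.

Each object $(x,g)$ of $I_\sX$ has the automorphism $g$. These form an
automorphism $\sigma$ of the identity functor of $I_\sX$, and $\sigma^N=1$ for
some $N\ge1$. Hence $\sigma$ acts linearly and naturally on every $\sO$-module
$\sF$ on the \'etale site of $I_\sX$. On the fiber of a coherent sheaf at
$(x,g)$, it acts as $g$. We get a natural decomposition into eigensheaves
\[
\sF=\bigoplus_{\zeta^N=1}\sF_\zeta .
\]
We say that $\sF$ has \emph{weight} $\zeta$ if $\sF=\sF_\zeta$. There are no
non-zero maps between sheaves of different weights. The functor
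$\sF\mapsto\sF_\zeta$ is exact and preserves coherence, so it induces an
endomorphism $e_\zeta$ of $G_*(I_\sX)$. The \emph{twisting operator} is
\[
t=\sum_\zeta\zeta^{-1}e_\zeta\colon G_*(I_\sX)\to G_*(I_\sX).
\]

\begin{lem}\label{lem:twist}
For every morphism of stacks $f\colon\sX\to\sY$, the functors $(f^I)^*$ and
$f^I_*$ commute with $\sF\mapsto\sF_\zeta$. If $f$ is proper, then
$f^I_*\circ t=t\circ f^I_*$ on $G_*(I_\sX)$.
\end{lem}

\begin{proof}
The functor $f^I$ sends the automorphism $g$ of $(x,g)$ to the automorphism
$f(g)$ of $(f(x),f(g))$. That is, it carries $\sigma$ to $\sigma$. So $(f^I)^*$
preserves weights. If $\sF$ on $I_\sX$ and $\sG$ on $I_\sY$ have different
weights, it follows that
\[
\operatorname{Hom}(\sG,f^I_*\sF)=\operatorname{Hom}((f^I)^*\sG,\sF)=0 .
\]
Taking for $\sG$ the eigensheaves of $f^I_*\sF$, we see that $f^I_*$ preserves
weights too. This proves the first assertion.

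Suppose that $f$ is proper. The push-forward on $G_*$ is computed by applying
$f^I_*$ to bounded below complexes of injective $\sO$-modules with bounded
coherent cohomology. The functor $\sF\mapsto\sF_\zeta$ preserves such
complexes, because a direct summand of an injective is injective. The natural
isomorphism $f^I_*(\sF_\zeta)\simeq(f^I_*\sF)_\zeta$ therefore gives
$f^I_*e_\zeta=e_\zeta f^I_*$ on $G_*(I_\sX)$.
\end{proof}

\section{The Atiyah-Segal correspondence}\label{sec:AS}

In this section we prove that the two arrows in \eqref{eq:roof} are
isomorphisms. For a quotient stack $\sX$, put
\[
\Phi_\sX=\pi_*\circ t\colon G_*^\geo(I_\sX)\longrightarrow G_*(\sX).
\]
Let $f\colon\sX\to\sY$ be a proper map of quotient stacks. By
Proposition~\ref{prop:geo}(3), $f^I_*$ maps $G_*^\geo(I_\sX)$ into
$G_*^\geo(I_\sY)$. By Lemma~\ref{lem:twist},
\begin{equation}\label{eq:cov}
f_*\Phi_\sX=f_*\pi_*t=\pi_*f^I_*t=\pi_*tf^I_*=\Phi_\sY f^I_* .
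\end{equation}

\begin{thm}\label{thm:iso}
For every quotient stack $\sX$, the maps
\[
p_*\colon G_*^\geo(\sX)\to G_*(\sX_c)
\quad\text{and}\quad
\Phi_\sX\colon G_*^\geo(I_\sX)\to G_*(\sX)
\]
are isomorphisms.
\end{thm}

\begin{proof}
We check the three conditions of Proposition~\ref{prop:induction}.

\smallskip
(1) Let $\sX=S\times\sB H$, and use (K4). The element $1\otimes\one_{\{1\}}$ is
an idempotent delta class, so
$G_*^\geo(\sX)=G_*(S)\otimes\one_{\{1\}}$. As
$p_*(\alpha\otimes\one_{\{1\}})=\alpha/|H|$, the first map is an isomorphism.

Let $h$ run through representatives of the conjugacy classes of $H$. Write
$C_h$ for the class of $h$ and $Z_h$ for its centralizer. Then
\[
I_\sX=\coprod_hS\times\sB Z_h,\qquad
G_*^\geo(I_\sX)=\bigoplus_hG_*(S)\otimes\one_{\{1\}}.
\]
On the component indexed by $h$, the map $\pi$ is induced by $Z_h\subset H$,
and $\sigma$ is the central element $h$ of $Z_h$. If $h$ acts by the scalar
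$\zeta$ on an irreducible representation of $Z_h$ with character $\varphi$,
then $\zeta^{-1}\varphi(z)=\varphi(h^{-1}z)$. So $t$ acts on $R(Z_h)$ as
translation by $h$, and takes $\one_{\{1\}}$ to $\one_{\{h\}}$. The formula for
an induced character gives
\[
\bigl(\Ind_{Z_h}^H\one_{\{h\}}\bigr)(g)
=\frac{\#\{k\in H\mid kgk^{-1}=h\}}{|Z_h|}=\one_{C_h}(g).
\]
Thus, on the summand indexed by $h$,
\begin{equation}\label{eq:gerbe}
\Phi_\sX(\alpha\otimes\one_{\{1\}})=\alpha\otimes\one_{C_h}.
\end{equation}
The functions $\one_{C_h}$ form a basis of $R(H)$, so $\Phi_\sX$ is an
isomorphism.

\smallskip
For the other two conditions, let $\phi_\sX$ denote either map. It is the
restriction to the geometric part of a linear combination of maps induced by
exact functors. The functor is $p_*$ in the first case, and the functors are
$\sF\mapsto\pi_*(\sF_\zeta)$ in the second. They commute with direct image
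along closed immersions and standard covers $\sX'\to\sX$, by functoriality and
Lemma~\ref{lem:twist}. They commute with inverse image along open immersions
and standard covers, by flat base change, \eqref{eq:inertia} and
Lemma~\ref{lem:twist}.

\smallskip
(2) Let $\sZ\subset\sX$ be closed with complement $\sU$. Then
$\sZ_c\subset\sX_c$ and $I_\sZ\subset I_\sX$ are closed with complements
$\sU_c$ and $I_\sU$. By (K2), each of our exact functors induces a map of
localization sequences, and so does any linear combination of them. The source
sequence stays exact on passing to geometric parts, by
Proposition~\ref{prop:geo}(4). By the five lemma, $\phi_\sX$ is an isomorphism
if $\phi_\sZ$ and $\phi_\sU$ are.

\smallskip
(3) Let $q\colon\sX'\to\sX$ be a standard cover of degree $d$. Write $q^*$ and
$q_*$ also for the maps induced by $q_c$ and $q^I$. By
Proposition~\ref{prop:geo}(3), they are defined on the sources of $\phi_\sX$
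and $\phi_{\sX'}$ as well as on the targets. They commute with $\phi$, and
$q_*q^*=d$ by (K3). Hence, if $\phi_{\sX'}$ is an isomorphism, then
$d^{-1}q_*\phi_{\sX'}^{-1}q^*$ is a two-sided inverse of $\phi_\sX$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AS}]
Let $\vartheta_\sX$ be $\Phi_\sX^{-1}$ followed by the isomorphism
$G_i^\geo(I_\sX)\simeq G_i(I_\sX)_{\fm_{I_\sX}}$ of
Proposition~\ref{prop:geo}(2). No choice enters this definition. The square
commutes by \eqref{eq:cov} and \eqref{eq:push}.
\end{proof}

\begin{remk}
If $\sX=[X/L]$, then $I_\sX$ is a disjoint union of stacks $[X^g/Z_g]$, on
which $\sigma$ is the central element $g$. The map of \cite[\S6.3]{KS} inverts
the push-forward from $[X^g/Z_g]$ on a summand and then multiplies the part of
weight $\zeta$ by $\zeta$. Its inverse is thus $\pi_*\circ t$, so it is the map
$\vartheta_\sX$ above.
\end{remk}

\section{The Riemann-Roch theorem}\label{sec:RR}

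It remains to pass from $K$-theory to Chow groups. This step takes place
entirely on coarse spaces.

\subsection{Chow groups and Riemann-Roch for spaces}
We use the conventions of \cite[\S10.1]{KS}. For a quotient stack $\sX$, with
$\sX_c$ quasi-projective if $i>0$, one sets $\CH_*(\sX,i)=\CH_*(\sX_c,i)$. The
push-forward along a proper map $f$ is $(f_c)_*$. With complex coefficients,
these groups are isomorphic to the equivariant higher Chow groups of a
presentation \cite[Theorem~3]{EG1}.

We need the Riemann-Roch theorem only in the absence of a group action.

\begin{thm}\label{thm:classical}
Let $M$ be a quasi-projective scheme and $i\ge0$, or let $M$ be an algebraic
space and $i=0$. There is an isomorphism $\tau_M\colon G_i(M)\to\CH_*(M,i)$,
and these isomorphisms commute with proper push-forward.
\end{thm}

For quasi-projective schemes this is \cite[Theorem~9.1]{Bl1}, together with
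\cite{Bl2} and \cite[Theorem~4.1]{Gi1}. For algebraic spaces it is Gillet's
extension \cite{Gi2} of \cite{BFM}; see also the beginning of \cite[\S3]{EG2}.

\subsection{Riemann-Roch for quotient stacks}

\begin{proof}[Proof of Theorem~\ref{thm:RR}]
Put $M_\sX=(I_\sX)_c$. The map $\pi_c\colon M_\sX\to\sX_c$ is proper. Its fiber
over a point $x\in\sX(\C)$ is the finite set of conjugacy classes of
$\Aut(x)$. So $\pi_c$ is finite, and $M_\sX$ is a quasi-projective scheme if
$\sX_c$ is. Thus Theorem~\ref{thm:classical} applies to $M_\sX$ and $M_\sY$.
Consider the diagram
\[
\begin{CD}
G_i(\sX) @<{\Phi_\sX}<< G_i^\geo(I_\sX) @>{p_*}>> G_i(M_\sX)
@>{\tau_{M_\sX}}>> \CH_*(M_\sX,i)\\
@V{f_*}VV @V{f^I_*}VV @VV{(f^I_c)_*}V @VV{(f^I_c)_*}V\\
G_i(\sY) @<{\Phi_\sY}<< G_i^\geo(I_\sY) @>{p_*}>> G_i(M_\sY)
@>{\tau_{M_\sY}}>> \CH_*(M_\sY,i).
\end{CD}
\]
The three squares commute by \eqref{eq:cov}, by (K1) and by
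Theorem~\ref{thm:classical}, respectively. The horizontal arrows are
isomorphisms by Theorem~\ref{thm:iso}, applied to the two stacks and their
inertia stacks, and by Theorem~\ref{thm:classical}. The last column is
$f^I_*\colon\CH_*(I_\sX,i)\to\CH_*(I_\sY,i)$. So
$\tau_\sX=\tau_{M_\sX}\circ p_*\circ\Phi_\sX^{-1}$ has the required properties.
\end{proof}

\begin{exm}
If $\sX$ is an algebraic space, then $\Phi_\sX$ and $p_*$ are identity maps,
and $\tau_\sX$ is the map of Theorem~\ref{thm:classical}. If $\sX=\sB H$ and
$E$ is a representation of $H$, then \eqref{eq:gerbe} shows that the component
of $\tau_\sX([E])$ at the class of $h$ is $\chi_E(h)/|Z_h|$. Covariance for
$\sB H\to\Spec\C$ is then the identity
$\dim E^H=|H|^{-1}\sum_{g\in H}\chi_E(g)$.
\end{exm}

\end{document}
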